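\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Qin}{Q_{\mathrm{in}}}
\newcommand{\Fin}{F_{\mathrm{in}}}
\newcommand{\cP}{c_{\mathrm{P}}}
\newcommand{\cN}{\mathcal N}
\newcommand{\hw}{\widehat w}
\newcommand{\hg}{\widehat g}
\newcommand{\hr}{\widehat\rho}

\title[A short proof of semiclassical phase mixing]{A short proof of phase mixing for the Hartree equation, uniformly in the Planck constant}
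\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Small perturbations of Penrose-stable translation-invariant states of the Hartree equation are considered in dimension $d\geq3$. A short proof is given of Smith's theorem that their density decays mode by mode and that they scatter in weighted quantum Sobolev spaces, uniformly in the Planck constant. The bootstrap involves one norm in place of five, all the energy estimates come from one commutator inequality, and no analysis of resonances is needed. The class of interactions is unchanged, and less regularity is required of the initial data and of the steady state.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Hartree equation}
In the mean-field approximation, a gas of fermions with pair interaction $w\colon\R^d\to\R$ obeys the \textit{Hartree equation}
\[
 i\hbar\p_t\gamma=\Big[-\frac{\hbar^2}{2}\Delta+w*\rho_\gamma,\gamma\Big].
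\]
The unknown is a self-adjoint operator on $L^2(\R^d)$, identified with its integral kernel. Its density is $\rho_\gamma(t,x)=\gamma(t,x,x)$, and $\hbar\in(0,1]$. Each velocity profile $g$ gives a steady state $\gamma_g=(2\pi\hbar)^dg(-i\hbar\nabla)$. With the convention $\hg(\eta)=\int e^{-i\eta\cdot v}g(v)\,dv$, the kernel of $\gamma_g$ is $\hg((y-x)/\hbar)$. The difference $Q=\gamma-\gamma_g$ solves
\begin{equation}\label{NH}
 i\hbar\p_tQ=\Big[-\frac{\hbar^2}{2}\Delta+w*\rho_Q,\,Q+\gamma_g\Big],\qquad Q(0)=\Qin .
\end{equation}
On the Fourier side, $\hbar$ will enter the equation only through the function
\[
 S(y):=\frac2\hbar\sin\frac{\hbar y}{2},\qquad \abs{S(y)}\leq\min\{\abs y,2/\hbar\}.
\]
Linear stability is assumed in the following form.

\begin{definition}[Uniform Penrose condition \cite{Smith}]
The pair $(w,g)$ satisfies the uniform Penrose condition with constant $\cP>0$ if, whenever $\operatorname{Re}\lambda\geq0$, $k\in\R^d$ and $\hbar\in(0,1]$,
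\begin{equation}\label{Penrose}
 \abs{1+\widetilde{\mathscr L}(\lambda,k)}\geq\cP,\qquad\text{where}\quad
 \widetilde{\mathscr L}(\lambda,k):=\hw(k)\int_0^\infty e^{-\lambda t}S(\abs k^2t)\,\hg(kt)\,dt .
\end{equation}
\end{definition}

Under this condition, Smith \cite{Smith} proved that small solutions of \eqref{NH} phase mix and scatter, with constants independent of $\hbar$. The purpose of this paper is to give a simpler proof of that theorem.

\subsection{Existing results}
The study of \eqref{NH} was begun by Lewin and Sabin \cite{LS1,LS2}. At fixed $\hbar$, scattering has since been obtained in many settings, among them \cite{CHP,CdS,BHS}, and You \cite{You} proved pointwise phase-mixing estimates for short-range interactions. When $\hbar$ is fixed, $S$ is bounded and the equation is semilinear. A bound that is uniform in $\hbar$ has to rely on $\abs{S(y)}\leq\abs y$ instead, and this costs a derivative.

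The formal limit $\hbar\to0$ is the Vlasov equation with a screened interaction. Landau damping for this equation, in Sobolev regularity on the whole space, is due to Bedrossian, Masmoudi and Mouhot \cite{BMM}. Han-Kwan, Nguyen and Rousset \cite{HNR} gave a Lagrangian proof, which needs little regularity and yields decay in physical space, but which rests on the classical characteristics. He and Luo \cite{HeLuo} recently approached the classical problem through tori of growing size.

Smith \cite{Smith} carried the Fourier method of \cite{BMM} over to the Hartree equation. That proof propagates five coupled norms. It controls plasma echoes by a Schur test, in which nearly collinear frequencies are separated from the others by shrinking cylinders. The theorem is the large-time input for the strong semiclassical limit in \cite{Smith2}, and no other proof of it appears to be available. Near vacuum, uniform dispersive estimates were obtained with wave operators by Hadama and Hong \cite{HH1,HH2}.

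\subsection{Quantum operators and norms}
Write $\jb x=(1+\abs x^2)^{1/2}$ and $\jb{x,y}=\jb{(x,y)}$. The Wigner transform
\[
 W[Q](x,\xi):=(2\pi\hbar)^{-d}\int e^{-i\xi\cdot y/\hbar}\,Q(x+\tfrac y2,x-\tfrac y2)\,dy
\]
maps the Hilbert--Schmidt class, normed by $(2\pi\hbar)^{-d/2}\norm{Q(x,y)}_{L^2}$, isometrically onto $L^2(\R^{2d})$. It turns the quantum derivatives $[\nabla,Q]$, $[\frac{x}{i\hbar},Q]$ into $\nabla_x$, $\nabla_\xi$, and the quantum weights $\frac12(xQ+Qx)$, $-\frac{i\hbar}2(\nabla Q+Q\nabla)$ into multiplication by $x$, $\xi$. The norms of \cite{Smith} can therefore be written as follows.

\begin{definition}[Weighted Sobolev norms]
For a function $g(v)$ and an operator $Q$, set
\begin{gather*}
 \norm g_{H^\sigma_M}:=\sum_{\abs\alpha\leq M}\norm{v^\alpha\jb\nabla^\sigma g}_{L^2},\qquad
 \norm Q_{\mathcal H^\sigma_M}:=\sum_{\abs\alpha\leq M}\norm{\xi^\alpha\jb{\nabla_x,\nabla_\xi}^\sigma W[Q]}_{L^2},\\
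 \norm Q_{\mathcal H^\sigma_{M,M}}:=\sum_{\abs\alpha,\abs\beta\leq M}\norm{x^\beta\xi^\alpha\jb{\nabla_x,\nabla_\xi}^\sigma W[Q]}_{L^2}.
\end{gather*}
\end{definition}

\subsection{Main result}
From now on $d\geq3$ and $M:=\lceil(d+1)/2\rceil$, so that $M>d/2$ and $M\geq2$. A \textit{solution} of \eqref{NH} is a continuous function of time with values in $\mathcal H^\sigma_M$, for some $\sigma>d/2$, that satisfies the Duhamel form of the equation.

\begin{theorem}[Nonlinear phase mixing]\label{main}
Let the exponents $N_0,\sigma_1,\sigma_0$ satisfy
\begin{equation}\label{exponents}
 \sigma_1>d+2,\qquad N_0-\sigma_1\geq4,\qquad\sigma_1-\sigma_0>d/2+2 .
\end{equation}
Let $g\in H^{N_0+2}_M(\R^d)$ and $w\in L^1(\R^d)$ be real-valued, and suppose that \eqref{Penrose} holds and that
\begin{equation}\label{wdecay}
 \abs{\hw(k)}\leq C_w\jb k^{-(M-1/2)} .
\end{equation}
There are constants $C,\ep_0>0$, determined by $d,N_0,\sigma_1,\sigma_0,g,C_w,\cP$ alone, with the following property. If $\hbar\in(0,1]$ and $\Qin$ is self-adjoint with $\norm\Qin_{\mathcal H^{N_0}_{M,M}}\leq\ep\leq\ep_0$, then \eqref{NH} has a unique global solution $Q$. This solution is self-adjoint and has the following behaviour.
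\begin{itemize}
\item Density decay: for every $t\geq0$ and $k\in\R^d$,
\begin{equation}\label{T1}
 \abs{\widehat{\rho_Q}(t,k)}\leq C\ep\jb{k,kt}^{-\sigma_1}.
\end{equation}
\item Scattering: for some $Q_\infty\in\mathcal H^{\sigma_0}_M$ and every $t\geq0$,
\begin{equation}\label{T2}
 \norm{e^{-i\frac\hbar2t\Delta}Q(t)e^{i\frac\hbar2t\Delta}-Q_\infty}_{\mathcal H^{\sigma_0}_M}\leq C\ep\jb t^{-d/2}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Theorem~\ref{main} contains the main theorem of \cite{Smith}. That theorem has the same conclusions and the same hypotheses on $w$, and assumes
\[
 \sigma_1\geq d+8,\qquad N_0-\sigma_1>\tfrac{3d}2+\tfrac72,\qquad\sigma_1-\sigma_0>d+1,\qquad
 0\leq g\in H^{N_0+7/2+\delta_0}_{2+\lceil d/2\rceil}\quad(\delta_0>0).
\]
Each of these conditions is stronger than its counterpart above. In particular, the screened Coulomb interaction in $\R^3$ is covered.
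\end{remark}

\begin{remark}
The simplification has two sources. First, in the nonlinear term the frequency of the potential is integrated before time. This gives the elementary bound \eqref{dispersion}, a Fourier form of the dispersion of free transport used by Bardos and Degond \cite{BD}, and it replaces the analysis of resonances. Second, once a pointwise bound on the Fourier transform is assumed, the Sobolev norms satisfy \emph{linear} inequalities, all of which follow from Lemma~\ref{energy}. These norms therefore need not be part of the bootstrap. The $L^\infty_kL^2_t$ norm of the density and the energy with a fractional spatial derivative, both used in \cite{BMM,Smith}, do not appear at all.
\end{remark}

\begin{remark}
Several ingredients are taken from \cite{BMM,Smith}: the formulation \eqref{eqF}, the pointwise norm, the $L^2_{t,k}$ norm of the density and its control by restriction to lines, the cancellation in the energy estimate, and a top-order energy that is allowed to grow. The weight $\theta$ of Section~\ref{energysection} plays the part of the weight $\jb{\hbar k}$ that Smith places on the density. The use of a resolvent kernel follows \cite{HNR,GNR,NY}. Pairing a bounded pointwise norm with a growing energy is a standard device for dispersive equations \cite{HN}; see \cite{IRW} for a scheme of this kind for the screened Vlasov--Poisson equation near vacuum. No result from these papers is used in the proof.
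\end{remark}

Increasing $\sigma_0$ only strengthens \eqref{T2}. Since $\sigma_1>d+2$, it may and will be assumed that $\sigma_0>d/2$. Set also
\[
 \sigma_2:=N_0-1\geq\sigma_1+3 .
\]
Constants implied by $\lesssim$ depend only on $d,N_0,\sigma_1,\sigma_0,g,C_w,\cP$.

\subsection{Fourier--Wigner formulation of the Hartree equation}
Points of $\R^{2d}$ are written $X=(k,\eta)$. For $\ell\in\R^d$, put
\[
 \ell_t:=(\ell,\ell t),\qquad\text{so that}\quad\abs{\ell_t}=\jb t\abs\ell .
\]
Inside an integral over $\ell$, the letter $Y$ always stands for $X-\ell_t$.

\subsubsection{The equation for the profile}
Let $V=w*\rho_Q$ and $q(t,x,\eta)=Q(t,x-\frac{\hbar\eta}2,x+\frac{\hbar\eta}2)$. The Fourier transform of $q$ in $x$ is $\widehat{W[Q]}$, and \eqref{NH} reads
\[
 i\hbar\p_tq=\hbar\nabla_x\cdot\nabla_\eta q+\big(V(t,x-\tfrac{\hbar\eta}2)-V(t,x+\tfrac{\hbar\eta}2)\big)\big(q+\hg(\eta)\big).
\]
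A mode $e^{i\ell\cdot x}$ of $V$ contributes $-i\hbar S(\ell\cdot\eta)e^{i\ell\cdot x}$ to the difference of potentials. The first term on the right is removed by passing to the profile
\[
 F(t,k,\eta):=\widehat{W[Q]}(t,k,\eta-kt),
\]
which is the Fourier transform of $W[e^{-i\frac\hbar2t\Delta}Q(t)e^{i\frac\hbar2t\Delta}]$. With $\rho=\rho_Q$, the equation becomes
\begin{equation}\label{eqF}
 \p_tF=L+\cN F,\qquad\hr(t,k)=F(t,k_t),\qquad F(0)=\Fin:=\widehat{W[\Qin]},
\end{equation}
where the function $L(t)$ and the linear operator $\cN=\cN(t)$ are given by
\begin{align*}
 L(t,X)&:=-\hw(k)\hr(t,k)\,S\big(k\cdot(\eta-kt)\big)\,\hg(\eta-kt),\\
 \cN G(X)&:=-(2\pi)^{-d}\int\hw(\ell)\hr(t,\ell)\,S\big(\ell\cdot(\eta-kt)\big)\,G(Y)\,d\ell .
\end{align*}
Self-adjointness of $Q$ means that $F(t,-X)=\overline{F(t,X)}$. In that case $\hw\hr$ is conjugated by $\ell\mapsto-\ell$. Moreover $S$ is odd, and $\eta-kt$ is unchanged when $X$ is replaced by $Y$. The substitution $(X,\ell)\mapsto(Y,-\ell)$ therefore gives, provided $\hw\hr\in L^1$,
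\begin{equation}\label{skew}
 \operatorname{Re}\,(\cN G,G)_{L^2}=0\qquad\text{for all }G\in L^2(\R^{2d}).
\end{equation}

\subsubsection{Three elementary inequalities}
The Sobolev embedding, applied in $\R^d$ and in the hyperplane orthogonal to $k$, gives
\begin{equation}\label{sobolev}
 \norm u_{L^\infty}^2+\int_\R\abs k\abs{u(kt)}^2\,dt\lesssim\norm u_{H^M(\R^d)}^2 .
\end{equation}
In particular, $\abs{\hg(\eta)}\lesssim\jb\eta^{-N_0-2}$.

Next, let $\ell^0_t$ be the orthogonal projection of $X$ onto the subspace $\{\ell_t:\ell\in\R^d\}$. Then $\abs{X-\ell_t}\geq\jb t\abs{\ell-\ell^0}$, and hence
\begin{equation}\label{dispersion}
 \sup_X\int\jb{X-\ell_t}^{-r}\,d\ell\leq C_{r,d}\jb t^{-d}\qquad\text{for }r>d .
\end{equation}

Finally, $\abs{\eta-kt}=\abs{(\eta-\ell t)-t(k-\ell)}\leq\jb t\abs Y$. So, for $1\leq\abs\alpha\leq M$,
\begin{equation}\label{symbol}
 \abs{S(\ell\cdot(\eta-kt))}\leq\min\{\jb t\abs\ell\jb Y,\,2/\hbar\},\qquad
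 \abs{\p_\eta^\alpha S(\ell\cdot(\eta-kt))}\leq\abs\ell\jb{\hbar\ell}^{M-1}.
\end{equation}

\subsubsection{Norms of the profile}
For a weight $A(X)\geq1$, define
\[
 \norm G_Z:=\sup_X\,\jb X^{\sigma_1}\abs{G(X)},\qquad
 \norm G_A^2:=\sum_{\abs\alpha\leq M}\norm{A\,\p_\eta^\alpha G}_{L^2}^2 .
\]
Let $Z$ be the Banach space of continuous functions with $\norm G_Z<\infty$. When $A=\jb X^\sigma$, the subscript $A$ is abbreviated to $\sigma$. By Plancherel's theorem and the Leibniz rule, $\norm Q_{\mathcal H^\sigma_M}$ is equivalent to $\norm{\widehat{W[Q]}}_\sigma$, uniformly in $\hbar$. Since $M>d/2$, the Cauchy--Schwarz inequality also gives $\norm{\jb{\nabla_x,\nabla_\xi}^{N_0}W[\Qin]}_{L^1}\lesssim\ep$. Thus $\Fin\in Z$ and
\begin{equation}\label{data}
 \norm\Fin_Z+\norm\Fin_{N_0}\lesssim\ep .
\end{equation}

By \eqref{sobolev} and the Cauchy--Schwarz inequality in $k$, the profile of any solution is bounded in $L^1_kL^\infty_\eta\cap L^2_kL^\infty_\eta$ on compact time intervals. Hence $V\in L^2\cap L^\infty$, and $[V,Q+\gamma_g]$ is Hilbert--Schmidt. The computation above then shows that the Duhamel form of \eqref{NH} is equivalent to \eqref{eqF} integrated in time.

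\subsection{Bootstrap scheme}
All the estimates that are uniform in $\hbar$ are contained in the next proposition. The compact support assumed there serves only to justify the energy identities, and no constant depends on it.

\begin{proposition}[Bootstrap]\label{bootstrap}
There are constants $C_1\geq1$ and $\delta_*\in(0,1]$, determined by the same parameters as in Theorem~\ref{main}, such that the following holds. Assume, in addition to the hypotheses of that theorem, that $\hw$ has compact support. Let $\ep\leq\delta\leq\delta_*$, and let $F\in C([0,T];Z)$ solve \eqref{eqF}, with $F(t,-X)=\overline{F(t,X)}$ and
\begin{equation}\label{B}
 \sup_{0\leq t\leq T}\norm{F(t)}_Z\leq\delta.\tag{B}
\end{equation}
Then, on $[0,T]$,
\begin{align}
 \norm{\p_tF(t)}_{\sigma_0}&\leq C_1\delta\jb t^{-d/2-1},\label{I1}\tag{I1}\\
 \norm{F(t)}_{\sigma_2}&\leq C_1\ep\jb t^2,\label{I2}\tag{I2}\\
 \norm{F(t)}_Z&\leq C_1(\ep+\delta^2).\label{I3}\tag{I3}
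\end{align}
\end{proposition}

After the linear estimates of Section~\ref{linearsection}, the three bounds are proved one after another in Sections~\ref{lowsection}, \ref{highsection} and~\ref{closingsection}.

\subsection{Deduction of Theorem~\ref{main}}
Fix $\hbar\in(0,1]$.

\subsubsection{Local existence and uniqueness}
The right-hand side of \eqref{eqF} is the sum of a linear and a bilinear expression in $F$, each of them linear in $\hw$. Since $\abs S\leq2/\hbar$, both have norm $\lesssim\hbar^{-1}\norm\hw_{L^\infty}$ on each of the spaces $L^1_kL^\infty_\eta$ and $Z$. On the first space this is Young's inequality. On the second it follows from \eqref{dispersion}, the decay of $\hg$, and
\begin{equation}\label{brackets}
 \jb X\lesssim\jb{k_t}\jb{\eta-kt},\qquad\jb X^{\sigma_1}\lesssim\jb{\ell_t}^{\sigma_1}+\jb Y^{\sigma_1}.
\end{equation}
Gr\"onwall's inequality in $L^1_kL^\infty_\eta$ now gives the uniqueness claimed in the theorem. Picard iteration, with time integrals taken pointwise in $X$, gives a solution in $C([0,T];Z)$ for some $T>0$, and this solution continues for as long as its $Z$ norm stays bounded. The function $\overline{F(t,-X)}$ solves the same problem, so it equals $F$.

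\subsubsection{Global existence}
Suppose first that $\hw$ has compact support. By \eqref{data}, $C_1$ may be enlarged so that $\norm\Fin_Z\leq C_1\ep$. Take $\delta=4C_1\ep$, with $\ep_0$ so small that $\delta\leq\min\{\delta_*,1/(4C_1)\}$. Then \eqref{I3} improves \eqref{B} to $\norm F_Z\leq\delta/2$. By continuity, the solution is global and \eqref{B} holds for every $T$. Hence, for $0\leq t\leq t'$,
\begin{equation}\label{global}
 \norm{F(t)}_Z\lesssim\ep,\qquad\norm{F(t)}_{\sigma_2}\lesssim\ep\jb t^2,\qquad
 \norm{F(t')-F(t)}_{\sigma_0}\lesssim\ep\int_t^{t'}\jb s^{-d/2-1}\,ds .
\end{equation}

For general $w$, let $\hw_n=\chi(\cdot/n)\hw$, where $\chi\in C_c^\infty(\R^d;[0,1])$ is even and equal to $1$ on the unit ball. Then \eqref{wdecay} holds for $w_n$ with the same constant. Moreover,
\[
 \abs{\widetilde{\mathscr L}(\lambda,k)}\leq\abs{\hw(k)}\int_0^\infty\abs k^2t\,\abs{\hg(kt)}\,dt\lesssim\abs{\hw(k)}\longrightarrow0\qquad\text{as }\abs k\to\infty,
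\]
so for large $n$ the pair $(w_n,g)$ satisfies \eqref{Penrose} with constant $\min\{\cP,1/2\}$. The corresponding solutions $F_n$ therefore obey \eqref{global} uniformly in $n$ and $\hbar$. Since $\hw_n\to\hw$ uniformly, the linear and bilinear bounds above and Gr\"onwall's inequality show that $(F_n)$ is Cauchy in $C([0,T];Z)$ for every $T$. The limit $F$ solves \eqref{eqF}, and it inherits \eqref{global} by weak lower semicontinuity of the norms.

\subsubsection{Decay and scattering}
The first bound in \eqref{global}, evaluated at $X=k_t$, is \eqref{T1}. The third shows that $F$ is continuous in the norm $\norm\cdot_{\sigma_0}$, so it is the profile of a solution $Q$. It also shows that $F(t)$ has a limit $F_\infty$, with $\norm{F(t)-F_\infty}_{\sigma_0}\lesssim\ep\jb t^{-d/2}$. This is \eqref{T2}, with $Q_\infty$ defined by $\widehat{W[Q_\infty]}=F_\infty$. Theorem~\ref{main} is thus reduced to Proposition~\ref{bootstrap}.

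\section{Linearised phase mixing}\label{linearsection}
For the rest of the paper, $F$ is as in Proposition~\ref{bootstrap}. In this section $\cN F$ is treated as a given source term.

\subsection{The resolvent kernel}
For $k\neq0$ and $\tau\geq0$, define
\[
 K_k(\tau):=\hw(k)\,\abs k^{-1}S(\abs k\tau)\,\hg(\tau k/\abs k).
\]
Its Laplace transform is $\widetilde K_k(z)=\widetilde{\mathscr L}(\abs kz,k)$.

\begin{lemma}\label{resolvent}
There is a function $R_k$ on $[0,\infty)$ such that $R_k+K_k*R_k=K_k$ and, uniformly in $k$ and $\hbar$,
\[
 \int_0^\infty\jb\tau^{\sigma_2}\abs{R_k(\tau)}\,d\tau\lesssim1 .
\]
\end{lemma}

\begin{proof}
Let $j=\lceil N_0\rceil$. Since $\abs{K_k(\tau)}\lesssim\tau\abs{\hg(\tau k/\abs k)}$ and $j+1\leq N_0+2$, inequality \eqref{sobolev} with $u=\jb\cdot^{j+1}\hg$ gives $\norm{\jb\tau^jK_k}_{L^2}\lesssim1$.

By the Paley--Wiener theorem \cite[Chapter~19]{Rudin}, the Laplace transforms of functions in $L^2(0,\infty)$ are exactly the holomorphic functions on $\{\operatorname{Re}z>0\}$ whose $L^2$ norms on vertical lines are uniformly bounded. This class contains $\widetilde K_k$, so by \eqref{Penrose} it contains $\widetilde K_k/(1+\widetilde K_k)$. Let $R_k$ be the function with this Laplace transform. Then $R_k+K_k*R_k=K_k$.

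The Fourier transform of $R_k$ is $\phi/(1+\phi)$, where $\phi(y)=\widetilde K_k(iy)$ satisfies $\norm\phi_{H^j(\R)}\lesssim1$ and $\abs{1+\phi}\geq\cP$. Each derivative of $\phi/(1+\phi)$ of order between $1$ and $j$ is a linear combination of terms
\[
 (1+\phi)^{-m-1}\phi^{(n_1)}\cdots\phi^{(n_m)},\qquad n_i\geq1,\quad n_1+\dots+n_m\leq j .
\]
Place a factor of highest order in $L^2$, and the others, which have order at most $j-1$, in $L^\infty$. This gives $\norm{\phi/(1+\phi)}_{H^j}\lesssim1$, that is, $\norm{\jb\tau^jR_k}_{L^2}\lesssim1$. As $j\geq\sigma_2+1$, the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{Linear estimates with a source}
At top order, the density is measured by
\[
 D(t):=\norm{\abs k^{1/2}\jb{k_t}^{\sigma_2}\hr(t,k)}_{L^2_k}.
\]

\begin{proposition}\label{linear}
For $0\leq t\leq T$,
\begin{align}
 \norm{F(t)}_Z&\lesssim\ep+\int_0^t\norm{\cN F(s)}_Z\,ds,\label{linZ}\\
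 \norm D_{L^2(0,t)}&\lesssim\ep+\int_0^t\norm{\cN F(s)}_{\sigma_2}\,ds.\label{linD}
\end{align}
\end{proposition}

\begin{proof}
It is enough to prove both bounds at the final time $T$. Write
\[
 F(t)=H(t)+\int_0^tL(s)\,ds,\qquad H(t):=\Fin+\int_0^t\cN F(s)\,ds,
\]
and let $h(t,k)=H(t,k_t)$. Evaluation at $X=k_t$ gives $\hr(t,0)=h(t,0)$ and, for $k\neq0$,
\[
 \hr(t,k)+\int_0^t\abs kK_k\big(\abs k(t-s)\big)\hr(s,k)\,ds=h(t,k).
\]
By Lemma~\ref{resolvent}, the solution of this Volterra equation is
\[
 \hr(t,k)=h(t,k)-\int_0^t\abs kR_k\big(\abs k(t-s)\big)h(s,k)\,ds .
\]
Since $\jb{k_t}\lesssim\jb{k_s}\jb{\abs k(t-s)}$, Young's inequality in time yields, for each $k$,
\begin{equation}\label{young}
 \norm{\jb{k_t}^\sigma\hr(t,k)}_{L^p_t(0,T)}\lesssim\norm{\jb{k_t}^\sigma h(t,k)}_{L^p_t(0,T)},\qquad0\leq\sigma\leq\sigma_2,\quad1\leq p\leq\infty .
\end{equation}

Take $(\sigma,p)=(\sigma_1,\infty)$. Together with \eqref{brackets} and the decay of $\hg$, this gives
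\[
 \jb X^{\sigma_1}\abs{L(s,X)}\lesssim\abs k\jb{\eta-ks}^{-2}\sup_{[0,T]}\norm H_Z .
\]
As $\int_\R\abs k\jb{\eta-ks}^{-2}\,ds\leq\pi$, it follows that $\norm{F(T)}_Z\lesssim\sup_{[0,T]}\norm H_Z$. With \eqref{data}, this proves \eqref{linZ}.

Now take $(\sigma,p)=(\sigma_2,2)$, multiply \eqref{young} by $\abs k^{1/2}$ and take the $L^2_k$ norm. On the right-hand side,
\[
 \abs{h(t,k)}\leq\abs{\Fin(k_t)}+\int_0^T\abs{\cN F(s,k_t)}\,ds .
\]
For any $G$, applying \eqref{sobolev} to $u=\jb{k,\cdot}^{\sigma_2}G(k,\cdot)$ and integrating in $k$ gives $\norm{\abs k^{1/2}\jb{k_t}^{\sigma_2}G(k_t)}_{L^2_{t,k}}\lesssim\norm G_{\sigma_2}$. Minkowski's inequality in $s$ and \eqref{data} then prove \eqref{linD}.
\end{proof}

\section{Energy estimates}\label{energysection}

\subsection{The commutator estimate}
Call a weight $A(X)=a(\jb X)$ \textit{admissible} if $a(1)=1$, $a(r)$ is non-decreasing and $r^{-N_0}a(r)$ is non-increasing. The examples needed are $\jb X^\sigma$ with $0\leq\sigma\leq N_0$, and $\theta(X)\jb X^{\sigma_2}$, where
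\[
 \theta(X):=\min\{\jb X,1/\hbar\}.
\]
The weight $\theta$ reflects the fact that $\cN$ loses a derivative only at frequencies below $1/\hbar$. The density enters the estimates through
\[
 b(t,\ell):=\abs\ell\jb{\hbar\ell}^{M-1}\abs{\hw(\ell)\hr(t,\ell)},\qquad B_A(t):=\norm{A(\ell_t)b(t,\ell)}_{L^2_\ell}.
\]
By \eqref{B} and \eqref{wdecay},
\begin{equation}\label{bbound}
 \abs{\hr(t,\ell)}\leq\delta\jb{\ell_t}^{-\sigma_1},\qquad\jb t\,b(t,\ell)\lesssim\delta\jb{\ell_t}^{1-\sigma_1}.
\end{equation}

\begin{lemma}\label{energy}
Let $A$ be admissible. Then $F$ is Lipschitz on $[0,T]$ in the norm $\norm\cdot_A$ and, with constants independent of $A$,
\begin{align}
 \norm L_A&\lesssim B_A,\label{Lest}\\
 \norm{\cN F}_A&\lesssim\delta\jb t^{-d}\norm F_{\theta A}+\jb t^{1-d/2}B_A\norm F_{\sigma_0+1},\label{Nest}\\
 \frac d{dt}\norm F_A&\lesssim\delta\jb t^{-d}\norm F_A+B_A\big(1+\norm F_{\sigma_0+1}\big)\qquad\text{for a.e. }t.\label{Eest}
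\end{align}
\end{lemma}

\begin{proof}
Let $\zeta=\eta-kt$. By \eqref{brackets}, $A(X)\lesssim A(k_t)\jb\zeta^{N_0}$. The Leibniz rule, the bound $\abs{S(k\cdot\zeta)}\leq\abs k\abs\zeta$ and \eqref{symbol} then give, for $\abs\alpha\leq M$,
\[
 A(X)\abs{\p_\eta^\alpha L(t,X)}\lesssim A(k_t)b(t,k)\,\jb\zeta^{N_0+1}\sum_{\abs\beta\leq M}\abs{\p^\beta\hg(\zeta)} .
\]
Taking the $L^2$ norm in $\eta$ and then in $k$ proves \eqref{Lest}.

Since $\hw$ has compact support and $S$ is bounded together with its derivatives, $L(t)$ and the operator $\cN(t)$ are bounded for the norm $\norm\cdot_A$, uniformly on $[0,T]$. Only the finiteness of these bounds is used. With $\hr$ regarded as given, the equation $\p_tF=L+\cN F$ is linear, and its Picard series converges both in $Z$ and in the norm $\norm\cdot_A$. This proves the Lipschitz property.

The other two estimates rest on the inequality
\begin{equation}\label{weight}
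 A(X)+\jb Y\abs{A(X)-A(Y)}\lesssim\jb{\ell_t}A(Y)+\jb YA(\ell_t),\qquad X=Y+\ell_t .
\end{equation}
To check it, suppose first that $\abs{\ell_t}\leq\jb Y/2$. Then $r=\jb X/\jb Y$ satisfies $\abs{r-1}\leq\abs{\ell_t}/\jb Y\leq1/2$, and $A(X)/A(Y)$ lies between $1$ and $r^{N_0}$. So the left-hand side is $\lesssim\jb{\ell_t}A(Y)$. Otherwise $\jb X,\jb Y\leq3\jb{\ell_t}$, so that $A(X),A(Y)\lesssim A(\ell_t)$ and the left-hand side is $\lesssim\jb YA(\ell_t)$.

For $\abs\alpha\leq M$, define the commutator $\mathcal C_\alpha$ by
\begin{equation}\label{split}
 A\,\p_\eta^\alpha(\cN F)=\cN(A\,\p_\eta^\alpha F)+\mathcal C_\alpha,
\end{equation}
and write $\mathbf F=\sum_{\abs\beta\leq M}\abs{\p_\eta^\beta F}$. In each term of $\mathcal C_\alpha$, either a derivative falls on $S$ or the factor $A(X)-A(Y)$ is present. Hence, by \eqref{symbol} and \eqref{weight},
\begin{align*}
 \abs{\mathcal C_\alpha(X)}&\lesssim\int b(t,\ell)\Big(A(X)+\jb t\jb Y\abs{A(X)-A(Y)}\Big)\mathbf F(Y)\,d\ell\\
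 &\lesssim\int\jb t\jb{\ell_t}b(t,\ell)\,A(Y)\mathbf F(Y)\,d\ell+\jb t\int A(\ell_t)b(t,\ell)\,\jb Y\mathbf F(Y)\,d\ell .
\end{align*}
Since $\sigma_1-2>d$, the bounds \eqref{bbound} and \eqref{dispersion} give $\int\jb t\jb{\ell_t}b\,d\ell\lesssim\delta\jb t^{-d}$. By Minkowski's inequality, the first integral thus has $L^2_X$ norm $\lesssim\delta\jb t^{-d}\norm F_A$. By the Cauchy--Schwarz inequality, the square of the second integral is at most
\[
 \int\jb Y^{-2\sigma_0}\,d\ell\ \int\big(A(\ell_t)b(t,\ell)\big)^2\big(\jb Y^{\sigma_0+1}\mathbf F(Y)\big)^2\,d\ell .
\]
Here the first factor is $\lesssim\jb t^{-d}$ by \eqref{dispersion}, because $2\sigma_0>d$. The integral in $X$ of the second factor is $\lesssim B_A^2\norm F_{\sigma_0+1}^2$. Therefore
\begin{equation}\label{commutator}
 \norm{\mathcal C_\alpha}_{L^2}\lesssim\delta\jb t^{-d}\norm F_A+\jb t^{1-d/2}B_A\norm F_{\sigma_0+1}.
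\end{equation}

It remains to treat the first term on the right of \eqref{split}. By \eqref{symbol}, $\abs{S(\ell\cdot(\eta-kt))}\leq2\jb{\ell_t}\theta(Y)$. Minkowski's inequality, \eqref{bbound} and \eqref{dispersion} then give $\norm{\cN G}_{L^2}\lesssim\delta\jb t^{-d}\norm{\theta G}_{L^2}$ for any $G$. With \eqref{commutator} and $\theta\geq1$, this proves \eqref{Nest}. In the energy identity the same term vanishes by \eqref{skew}, leaving
\[
 \frac12\frac d{dt}\norm F_A^2=\sum_{\abs\alpha\leq M}\operatorname{Re}\big(A\,\p_\eta^\alpha L+\mathcal C_\alpha,\,A\,\p_\eta^\alpha F\big)_{L^2}.
\]
So \eqref{Eest} follows from \eqref{Lest} and \eqref{commutator}.
\end{proof}

\subsection{The low-order estimate \eqref{I1}}\label{lowsection}
Since $2(\sigma_1-\sigma_0-2)>d$, the bounds \eqref{bbound} and \eqref{dispersion} give
\[
 B_{\sigma_0}\leq B_{\sigma_0+1}\lesssim\delta\jb t^{-1}\norm{\jb{\ell_t}^{\sigma_0+2-\sigma_1}}_{L^2_\ell}\lesssim\delta\jb t^{-d/2-1}.
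\]
For $A=\jb X^{\sigma_0+1}$, inequality \eqref{Eest} is therefore linear with integrable coefficients. Gr\"onwall's inequality and \eqref{data} yield
\begin{equation}\label{low}
 \norm{F(t)}_{\sigma_0+1}\lesssim\ep+\delta\lesssim\delta .
\end{equation}
Now apply \eqref{Lest} and \eqref{Nest} with $A=\jb X^{\sigma_0}$, noting that $\theta A\leq\jb X^{\sigma_0+1}$. The result is
\[
 \norm{\p_tF}_{\sigma_0}\lesssim\delta\jb t^{-d/2-1}+\delta^2\jb t^{-d},
\]
which proves \eqref{I1}.

\subsection{The high-order estimate \eqref{I2}}\label{highsection}
Let $A=\theta\jb X^{\sigma_2}$. The definition of $\theta$ gives
\[
 \theta(\ell_t)\jb{\hbar\ell}\leq\jb{\ell_t}+\abs\ell\leq2\jb t\jb\ell .
\]
As $M\geq2$, it follows that $\theta(\ell_t)\jb{\hbar\ell}^{M-1}\leq2\jb t\jb\ell^{M-1}$. Also $\abs\ell\jb\ell^{M-1}\abs{\hw(\ell)}\lesssim\abs\ell^{1/2}$ by \eqref{wdecay}. Consequently,
\[
 B_{\sigma_2}\lesssim D,\qquad B_A\lesssim\jb tD .
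\]
Note that $D\in L^2(0,T)$ by \eqref{linD}, since Lemma~\ref{energy} shows that $\norm{\cN F}_{\sigma_2}$ is bounded on $[0,T]$. The quantities
\[
 J(t):=\int_0^t\jb s^{-1/2}D(s)\,ds,\qquad\mu:=\sup_{0\leq t\leq T}\jb t^{-1/2}\norm D_{L^2(0,t)}
\]
are thus finite. By \eqref{Eest}, \eqref{low} and Gr\"onwall's inequality,
\begin{equation}\label{high}
 \norm{F(t)}_A\lesssim\ep+\int_0^t\jb sD(s)\,ds\leq\ep+\jb t^{3/2}J(t).
\end{equation}
Next, insert \eqref{Nest}, with the weight $\jb X^{\sigma_2}$, into \eqref{linD}. Since $d\geq3$, the function $\jb s^{3/2-d}$ is integrable, and \eqref{low} and \eqref{high} give
\begin{equation}\label{DJ}
 \norm D_{L^2(0,t)}\lesssim\ep+\delta\int_0^t\Big(\jb s^{-d}\norm{F(s)}_A+\jb s^{-1/2}D(s)\Big)\,ds\lesssim\ep+\delta J(t).
\end{equation}

To bound $J$, cut $[0,t]$ at the points $1,2,4,\dots$. On each piece $\jb s^{-1/2}$ has $L^2$ norm at most $1$, so the piece with right endpoint $r$ contributes at most $\mu\jb r^{1/2}$. Summing gives $J(t)\lesssim\mu\jb t^{1/2}$. Then \eqref{DJ} implies $\mu\lesssim\ep+\delta\mu$, and so $\mu\lesssim\ep$ if $\delta_*$ is small enough. Finally, \eqref{high} gives $\norm{F(t)}_{\sigma_2}\leq\norm{F(t)}_A\lesssim\ep\jb t^2$, which is \eqref{I2}.

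\section{The bootstrap improvement}\label{closingsection}
In view of \eqref{linZ}, and since $d/2>1$, the bound \eqref{I3} follows from
\begin{equation}\label{goal}
 \norm{\cN F(t)}_Z\lesssim\delta^2\jb t^{-d/2}.
\end{equation}
To prove this, use \eqref{symbol} and \eqref{brackets}, and then \eqref{B} together with $\jb\ell\abs{\hw(\ell)}\lesssim1$:
\begin{align*}
 \jb X^{\sigma_1}\abs{\cN F(t,X)}&\lesssim\int\jb t\abs\ell\abs{\hw(\ell)\hr(t,\ell)}\big(\jb{\ell_t}^{\sigma_1}+\jb Y^{\sigma_1}\big)\jb Y\abs{F(t,Y)}\,d\ell\\
 &\lesssim\delta^2\jb t\int\jb Y^{1-\sigma_1}\,d\ell+\delta\int\jb{\ell_t}^{1-\sigma_1}\jb Y^{\sigma_1+1}\abs{F(t,Y)}\,d\ell .
\end{align*}
The first term is $\lesssim\delta^2\jb t^{1-d}$ by \eqref{dispersion}. The same bound holds for the part of the second term where $\jb Y\leq\jb t$, because there $\jb Y^{\sigma_1+1}\abs{F(t,Y)}\leq\delta\jb t$.

Where $\jb Y>\jb t$, the inequality $\sigma_2\geq\sigma_1+3$ gives $\jb Y^{\sigma_1+1}\leq\jb t^{-2}\jb Y^{\sigma_2}$. Apply the Cauchy--Schwarz inequality in $\ell$, recalling that the first component of $Y$ is $k-\ell$. By \eqref{dispersion}, \eqref{sobolev} and \eqref{I2}, this part is at most
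\[
 \delta\jb t^{-2}\,\norm{\jb{\ell_t}^{1-\sigma_1}}_{L^2_\ell}\,\norm{\jb\cdot^{\sigma_2}F(t)}_{L^2_kL^\infty_\eta}
 \lesssim\delta\jb t^{-2-d/2}\norm{F(t)}_{\sigma_2}\lesssim\delta\ep\jb t^{-d/2}.
\]
Since $\ep\leq\delta$ and $d-1\geq d/2$, the estimate \eqref{goal} follows. Proposition~\ref{bootstrap}, and with it Theorem~\ref{main}, is proved.\qed

\begin{thebibliography}{99}

\bibitem{BD} C.~Bardos and P.~Degond, \emph{Global existence for the Vlasov--Poisson equation in 3 space variables with small initial data}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{2} (1985), 101--118.

\bibitem{BMM} J.~Bedrossian, N.~Masmoudi and C.~Mouhot, \emph{Landau damping in finite regularity for unconfined systems with screened interactions}, Comm. Pure Appl. Math. \textbf{71} (2018), 537--576.

\bibitem{BHS} A.~Borie, S.~Hadama and J.~Sabin, \emph{Scattering for the positive density Hartree equation}, arXiv:2504.19552.

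\bibitem{CHP} T.~Chen, Y.~Hong and N.~Pavlovi\'c, \emph{On the scattering problem for infinitely many fermions in dimensions $d\geq3$ at positive temperature}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{35} (2018), 393--416.

\bibitem{CdS} C.~Collot and A.-S.~de Suzzoni, \emph{Stability of equilibria for a Hartree equation for random fields}, J. Math. Pures Appl. \textbf{137} (2020), 70--100.

\bibitem{GNR} E.~Grenier, T.~T.~Nguyen and I.~Rodnianski, \emph{Landau damping for analytic and Gevrey data}, Math. Res. Lett. \textbf{28} (2021), 1679--1702.

\bibitem{HH1} S.~Hadama and Y.~Hong, \emph{Semi-classical limit of quantum scattering states for the nonlinear Hartree equation}, arXiv:2507.12627.

\bibitem{HH2} S.~Hadama and Y.~Hong, \emph{Strong semiclassical limit of the scattering states for the Hartree equation}, arXiv:2612.11215.

\bibitem{HNR} D.~Han-Kwan, T.~T.~Nguyen and F.~Rousset, \emph{Asymptotic stability of equilibria for screened Vlasov--Poisson systems via pointwise dispersive estimates}, Ann. PDE \textbf{7} (2021), Paper No.~18.

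\bibitem{HN} N.~Hayashi and P.~I.~Naumkin, \emph{Asymptotics for large time of solutions to the nonlinear Schr\"odinger and Hartree equations}, Amer. J. Math. \textbf{120} (1998), 369--389.

\bibitem{HeLuo} L.-B.~He and Y.~Luo, \emph{Large-box transition in nonlinear Landau damping for the Vlasov--Yukawa equation}, arXiv:2609.15238.

\bibitem{IRW} M.~Iacobelli, S.~Rossi and K.~Widmayer, \emph{On the stability of vacuum in the screened Vlasov--Poisson equation}, arXiv:2410.17978.

\bibitem{LS1} M.~Lewin and J.~Sabin, \emph{The Hartree equation for infinitely many particles I. Well-posedness theory}, Comm. Math. Phys. \textbf{334} (2015), 117--170.

\bibitem{LS2} M.~Lewin and J.~Sabin, \emph{The Hartree equation for infinitely many particles II. Dispersion and scattering in 2D}, Anal. PDE \textbf{7} (2014), 1339--1363.

\bibitem{NY} T.~T.~Nguyen and C.~You, \emph{Plasmons for the Hartree equations with Coulomb interaction}, arXiv:2306.03800.

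\bibitem{Rudin} W.~Rudin, \emph{Real and complex analysis}, third edition, McGraw-Hill, New York, 1987.

\bibitem{Smith} M.~Smith, \emph{Phase mixing for the Hartree equation and Landau damping in the semiclassical limit}, arXiv:2412.14842.

\bibitem{Smith2} M.~Smith, \emph{The semiclassical limit from Hartree to Vlasov at positive density: strong uniform-in-time convergence and scattering}, arXiv:2607.22490.

\bibitem{You} C.~You, \emph{Phase mixing estimates for the nonlinear Hartree equation of infinite rank}, arXiv:2408.15972.

\end{thebibliography}
\end{document}
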